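# Memory versus blow-up: the sharp small-data threshold for the Jordan–Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when memory of type I prevents blow-up of small solutions of the Jordan–Moore–Gibson–Thompson equation. In the critical regime, where the linearization is not exponentially stable, every nonzero convex kernel satisfying the usual mass restriction gives global existence and decay on every smooth bounded domain in dimension at most three. No decay rate is required of the kernel. On rigid-walled tubes and on tori we prove the converse. Arbitrarily small smooth data blow up in the critical regime without memory, and in the supercritical regime with or without memory. The blow-up is stable under perturbation of the data. In these geometries we find the size of the smallest data that blow up, up to a constant factor.

## 1. Introduction

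The Jordan–Moore–Gibson–Thompson (JMGT) equation for the acoustic pressure, with memory of type I, is

$$\tau u_{ttt}+\alpha u_{tt}+c^2Au+bAu_t-\int_0^t\mathfrak g(t-s)Au(s)\,ds=(ku^2)_{tt},\qquad A=-\Delta .$$

Here $\tau,\alpha,b,c>0$, $k\ne0$, $\mathfrak g\ge 0$ and $\int_0^\infty\mathfrak g<c^2$. Rescaling $t$, $x$ and $u$ gives

$$u_{ttt}+(1+\gamma)u_{tt}+A(u_t+u-\eta\,g*u)=(u^2)_{tt},\tag{1.1}$$

where

$$\gamma=\frac{\alpha b}{\tau c^2}-1,\qquad \eta=\frac1{c^2}\int_0^\infty\mathfrak g,\qquad \int_0^\infty g=1 .$$

The regimes $\gamma>0$, $\gamma=0$ and $\gamma<0$ are called subcritical, critical and supercritical. The parameter $\eta\in[0,1)$ is the strength of the memory.

Lasiecka and Wang [12] asked how, and whether, memory creates damping in this model. They studied the linear equation as a prelude to the nonlinear one, and left open the critical case with memory of type I. This paper addresses their question for the nonlinear equation.

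### Previous results

**The linear equation.** Without memory, it is exponentially stable for $\gamma>0$ and conservative for $\gamma=0$ [9]. Decay with type I memory for $\gamma>0$ is proved in [12, 13]. For $\gamma=0$, Dell'Oro, Lasiecka and Pata [6] showed that the energy tends to zero, but that exponential stability fails whenever $A$ is unbounded. Nicaise and Bounadja [15] obtained optimal polynomial rates.

**Global solutions.** On bounded domains, small data are global for $\gamma>0$ without memory [10]. The critical results on bounded domains use stronger damping than in (1.1):

- memory acting on a combination of $u$ and $u_t$ (Lasiecka [11]);
- boundary feedback (Bongarti and Lasiecka [1]);
- fractional damping, for a gradient nonlinearity (Meliani and Said-Houari [14]).

In the whole space, Nikolić and Said-Houari [16] treated the critical case with exponentially fading type I memory; see also Chen [4].

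**Blow-up.** On bounded domains, Nikolić and Winkler [17] proved $L^\infty$ blow-up for large data, without memory. Chen, Liu, Palmieri and Qin [5] proved blow-up in $\mathbb R^n$, $n\le3$, for $\gamma=\eta=0$, under integral conditions on the data.

See [8] for a recent survey. To my knowledge, neither global existence for (1.1) with $\gamma=0$ nor blow-up of small data was known on a bounded domain.

### Setting

We assume throughout that

$$g:(0,\infty)\to[0,\infty)\ \text{ is convex and }\ \int_0^\infty g=1 .$$

Such a kernel is nonincreasing. It may be singular at $0$, compactly supported, or without any finite moment of positive order.

Let $n\le3$. We consider two classes of geometries.

- **(S)** $\Omega\subset\mathbb R^n$ is a smooth bounded domain, with Dirichlet or Neumann conditions.
- **(T)** $\Omega$ is a rectangular flat torus, or a tube $(0,L)\times\Omega'$ with Neumann conditions. The cross-section $\Omega'$ is any smooth bounded domain, and is absent if $n=1$.

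In each case $D(A)$ is a closed subspace of $H^2(\Omega)$ and is closed under products. For tubes this follows by reflection in $x_1$. Put

$$H_A^\sigma=D\big((1+A)^{\sigma/2}\big),\qquad X^\sigma=H_A^\sigma\times H_A^{\sigma-1}\times H_A^{\sigma-2}.$$

We write $U=(u,u_t,u_{tt})$, and $\|U\|_\sigma$ for its norm in $X^\sigma$. Each $U_0=(u_0,u_1,u_2)\in X^4$ has a unique maximal solution $U\in C([0,T^*);X^4)$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty$ (Lemma 5), and we say that the solution *blows up*.

Set

$$\beta=1+\gamma,\qquad \kappa=|\gamma|+\eta,$$

$$m_0=u_1+\beta u_0-u_0^2,\qquad m_1=u_2+\beta u_1-2u_0u_1 .$$

With Neumann or periodic conditions, (1.1) gives

$$\int_\Omega(u_t+\beta u-u^2)=\int_\Omega m_0+t\int_\Omega m_1.$$

In these cases we call $U_0$ *admissible* if $\int_\Omega m_0=\int_\Omega m_1=0$. This fixes the rest state at $u=0$ and excludes the trivial blow-up caused by a drifting mean. With Dirichlet conditions all data are admissible.

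Fix $\gamma_0>0$ and $\eta_0<1$, and let $-1<\gamma\le\gamma_0$ and $0\le\eta\le\eta_0$. Unless stated otherwise, the positive constants $c,C$ below depend only on the geometry, $g$, $\gamma_0$ and $\eta_0$.

### Results

Define the blow-up threshold

$$\rho(\gamma,\eta)=\inf\{\|U_0\|_4:\ U_0\text{ is admissible and }T^*<\infty\}.$$

**Main Theorem.** *In geometry (T), with $g$ bounded,*

$$\rho(\gamma,\eta)=0\quad\text{if }\gamma<0,\qquad\qquad c(\gamma+\eta)\le\rho(\gamma,\eta)\le C(\gamma+\eta)\quad\text{if }\gamma\ge0 .$$

*In particular, all sufficiently small admissible data are global if and only if $\gamma>0$, or $\gamma=0$ and $\eta>0$.*

Thus memory of strength $\eta$ protects smooth data as well as a viscosity of size $\eta$ does, although it gives no exponential stability at $\gamma=0$. Yet it cannot compensate for any negative $\gamma$, however small.

The Main Theorem follows from two more precise results.

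**Theorem 1 (global existence).** *In geometry (S) or (T), let $\gamma\ge0$ and $\kappa=\gamma+\eta>0$. If $U_0$ is admissible and $\|U_0\|_4\le c\kappa$, then $T^*=\infty$ and*

$$\sup_{t\ge0}\Big(\|U(t)\|_4+(1+\kappa t)\|U(t)\|_2\Big)+\kappa\int_0^\infty\|u(t)\|_{L^\infty}\,dt\le C\|U_0\|_4 .$$

*If $\gamma=\eta=0$, then $T^*\ge c/\|U_0\|_4$ for admissible data.*

For a smooth function $u_0$, define

$$\mathcal D(u_0)=\big(u_0,\ u_0^2-\beta u_0,\ -Au_0+(2u_0-\beta)(u_0^2-\beta u_0)\big).$$

These data have $m_0=0$ and $m_1=-Au_0$, so they are admissible.

**Theorem 2 (blow-up).** *In geometry (T), let $g$ be bounded.*

*(a) There is a smooth function $\varphi(x_1)$, independent of $\gamma$ and $\eta$, such that for every $\varepsilon>0$ with $\varepsilon\ge32\kappa$, the data $\mathcal D(\varepsilon\varphi)$ give $T^*\le32/\varepsilon$.*

*(b) If $\gamma<0$, then for every $\eta$ and every $\sigma\ge 4$ there are smooth admissible data, arbitrarily small in $X^\sigma$, that blow up.*

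*(c) Each datum in (a) or (b) has a neighbourhood in $X^4$ in which all data blow up.*

For $\gamma=\eta=0$, the lifespan in (a) is therefore exactly of order $1/\varepsilon$ as $\varepsilon\to0$. Section 6 shows that the rate $1/t$ in Theorem 1 is optimal. Small-data blow-up is proved only in geometry (T); I do not claim it for Dirichlet conditions or for general Neumann domains.

Three classical ideas enter the proofs. The first is MacCamy's reduction by a resolvent kernel; see Bucci and Pandolfi [2] for this viewpoint on the linear equation. The second is to obtain time integrability, uniformly over the spectrum, by differentiating Fourier transforms, in the spirit of Carr and Hannsgen [3]. The third is John's method [7] of estimating a wave separately inside and outside its characteristic strip.

## 2. The linear equation

### 2.1 Reduction to an oscillator

Let $\mathcal W$ be the space of functions on $(0,\infty)$ with finite norm

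$$\|f\|_{\mathcal W}=\|f\|_{L^1}+\sup_{t>0}t|f(t)|.$$

It is a Banach algebra under convolution, because $t(f_1*f_2)=(tf_1)*f_2+f_1*(tf_2)$. Since $g$ is nonincreasing, $tg(t)\le1$.

With $e(t)=e^{-t}$, define

$$R=\sum_{j\ge0}\eta^j\,e*(g*e)^{*j},\qquad Q=\gamma R+\eta\,g*R .$$

The $j$-th convolution is bounded by $1$ and has $\mathcal W$-norm at most $2j+2$. We have $R(0)=1$, $Q(0)=\gamma$, and

$$R'=-R+\eta g*R,\qquad R''=-R'+\eta(g+g*R'),\qquad Q'=\gamma R'+\eta(g+g*R').$$

Consequently

$$\|R\|_{L^\infty}+\|R\|_{\mathcal W}+\|R'\|_{\mathcal W}+\|R''\|_{\mathcal W}\le C,\qquad \|Q\|_{\mathcal W}+\|Q'\|_{\mathcal W}\le C\kappa .\tag{2.1}$$

Hats denote Laplace transforms. With $P(\zeta)=\zeta+1-\eta\hat g(\zeta)$,

$$\hat R=\frac1P,\qquad \hat Q=\frac{\gamma+\eta\hat g}{P},\qquad 1+\hat Q=\frac{\zeta+\beta}{P}.$$

Write $\mathcal Ly=y-\eta g*y$. On the eigenspace $A=\omega^2$, the linear equation is

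$$y'''+\beta y''+\omega^2(y'+\mathcal Ly)=0 .\tag{2.2}$$

Let $Y=Y_\omega$ be its solution with data $(0,0,1)$. Then $\hat Y=1/D$, where

$$D(\zeta)=\zeta^2(\zeta+\beta)+\omega^2P=PH,\qquad H(\zeta)=\omega^2+\zeta^2(1+\hat Q).$$

Hence $Y=R*Z$, where $\hat Z=1/H$. Equivalently,

$$Z''+\gamma Z'+Q'*Z'+\omega^2Z=0,\qquad Z(0)=0,\quad Z'(0)=1 .\tag{2.3}$$

Comparing Laplace transforms gives

$$Y'=Z+R'*Z,\qquad Y''=Z'+R'*Z',\qquad \omega^2Y=R-Y''-Q*Y''.\tag{2.4}$$

The matrix taking the data of (2.2) to $(y,y',y'')(t)$ is

$$S_\omega=\begin{pmatrix}Y''+\beta Y'+\omega^2Y&Y'+\beta Y&Y\\-\omega^2\mathcal LY&Y''+\beta Y'&Y'\\-\omega^2\mathcal LY'&-\omega^2(Y'+\mathcal LY)&Y''\end{pmatrix}.$$

Let $\omega_1^2$ be the least positive eigenvalue of $A$. For $\omega\ge\omega_1$, let $|S_\omega|$ be the operator norm with respect to the weights $(\omega^2,\omega,1)$, and put

$$E_\omega=(\omega^2Z^2+Z'^2)^{1/2}.$$

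Inspection of the matrix gives $|S_\omega|\le C(\Sigma+g*\Sigma)$, where $\Sigma=\omega^2|Y|+\omega|Y'|+|Y''|$. By (2.1) and (2.4), there is a function $K\ge0$, independent of $\omega$, with $\|K\|_{\mathcal W}\le C$ and

$$|S_\omega|\le C\,(R+g*R+E_\omega+K*E_\omega).\tag{2.5}$$

Multiplying (2.3) by $Z'$ gives $E_\omega'(t)\le C\kappa\sup_{[0,t]}E_\omega$, so $E_\omega(t)\le e^{C\kappa t}$. Thus, for either sign of $\gamma$, the linear solution operator $S(t)$ is bounded on each $X^\sigma$, locally uniformly in $t$. It is strongly continuous by dominated convergence.

### 2.2 Uniform decay

**Lemma 3.** *Let $\gamma\ge0$, $\omega\ge\omega_1$ and $d=\gamma+\eta\omega^{-2}$. Then*

$$E_\omega(t)\le C(1+dt)^{-2}.$$

*Proof.* If $\kappa=0$, then $E_\omega=1$. Assume $\kappa>0$.

*Step 1: the kernel.* Convexity gives $g(t)=\int(r-t)_+\,dg'(r)$, where $dg'$ is a positive measure with $\int r^2dg'=2$. Hence

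$$\hat g(i\xi)=\int r^2\phi(\xi r)\,dg'(r),\qquad \phi(x)=\int_0^1(1-t)e^{-ixt}dt=\frac1{ix}+\frac{1-e^{-ix}}{x^2}.$$

The functions $x^j\phi^{(j)}(x)$, $j=0,1,2$, are bounded. Therefore $|\xi^j\partial_\xi^j\hat g(i\xi)|\le C$ for $\xi\neq0$ and $j\le2$.

Write $\hat g(i\xi)=g_c-ig_s$. Then

$$\xi^2g_c=\int(1-\cos\xi r)\,dg'(r)\ge0,\qquad \xi g_s=\int r\Big(1-\frac{\sin\xi r}{\xi r}\Big)dg'(r)\ge0 .\tag{2.6}$$

For every $\xi_0>0$, the second integral has a positive lower bound on $|\xi|\ge\xi_0$.

We have $\operatorname{Re}P(i\xi)\ge1-\eta_0$ and $|\operatorname{Im}P(i\xi)|\ge|\xi|$, so $|P(i\xi)|\asymp1+|\xi|$. It follows that

$$|\xi^j\partial_\xi^j\hat Q(i\xi)|\le\frac{C_1\kappa}{1+|\xi|},\qquad j=0,1,2,\tag{2.7}$$

for some constant $C_1$. A direct computation also gives

$$a(\xi):=\operatorname{Re}\big(i\xi\hat Q(i\xi)\big)=\frac{\gamma\xi^2+\eta\xi^2g_c+\beta\eta\,\xi g_s}{|P(i\xi)|^2}\ge0 .\tag{2.8}$$

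In particular, $a(\xi)\ge c(\xi_0)(\gamma+\eta\xi^{-2})$ for $|\xi|\ge\xi_0$.

*Step 2: boundedness.* Multiply (2.3) by $Z'$ and use Plancherel's theorem. With $\mathcal F$ the Fourier transform,

$$E_\omega(t)^2=1-\frac1\pi\int_{\mathbb R}a(\xi)\,\big|\mathcal F(Z'\mathbf 1_{[0,t]})(\xi)\big|^2d\xi\le1 .\tag{2.9}$$

*Step 3: the resonance.* Let $\Phi(\xi)=H(i\xi)=\omega^2-\xi^2-\xi^2\hat Q(i\xi)$. We claim that, for some $\tilde\omega\ge0$,

$$|\Phi(\xi)|\ge c\,(\omega+|\xi|)\,b(\xi),\qquad b(\xi):=\big||\xi|-\tilde\omega\big|+d .\tag{2.10}$$

By symmetry take $\xi\ge0$. We will choose $\tilde\omega$ in the interval $J=\{\xi\ge0:|\xi-\omega|\le2C_1\kappa\}$.

Outside $J$, (2.7) gives $|\Phi|\ge\frac12(\omega+\xi)|\xi-\omega|$. Since $d\le C\kappa$, this implies (2.10) there.

On $J$ we have $\omega+\xi\asymp\omega$, and we first show that $|\Phi|\ge c\omega d$. Fix $\xi_0$ so small that $|\Phi|\ge\omega^2/2$ for $\xi\le\xi_0$. For $\xi\in J$ with $\xi\ge\xi_0$, we have $\xi\asymp\omega$, and so $\operatorname{Im}\Phi=\xi a(\xi)\ge c\omega d$.

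By (2.7), there is a constant $\omega_*$ such that $(\operatorname{Re}\Phi)'\le-\omega$ on $J$ whenever $\omega>\omega_*$. In that case let $\tilde\omega$ minimize $|\operatorname{Re}\Phi|$ over $J$. Then $|\operatorname{Re}\Phi(\xi)|\ge\omega|\xi-\tilde\omega|$ on $J$. If $\omega\le\omega_*$, take $\tilde\omega=\omega$. Then $d\ge c\kappa$, so $b\le Cd$ on $J$. This proves (2.10).

*Step 4: inversion.* By (2.9), $\hat Z=1/H$ holds for $\operatorname{Re}\zeta>0$. The function $H$ is continuous on the closed half-plane, has no zero on the imaginary axis, and is asymptotic to $\zeta^2$. Letting $\operatorname{Re}\zeta\downarrow0$ shows that $\omega Z$ and $Z'$, extended by zero to $t<0$, have Fourier transforms $N/\Phi$, with $N=\omega$ and $N=i\xi$ respectively.

By (2.7), $\Phi$ belongs to $W^{2,\infty}_{\rm loc}(\mathbb R)$, including at $\xi=0$. Moreover $|\Phi'|\le C(\omega+|\xi|)$ and $|\Phi''|\le C$. Thus (2.10) yields

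$$|(N/\Phi)''|\le C(b^{-2}+b^{-3}).$$

The integral of the right side is at most $Cd^{-2}$. Hence $t^2E_\omega(t)\le Cd^{-2}$. Together with (2.9), this proves the lemma. ∎

**Proposition 4.** *Let $\gamma\ge0$. On the orthogonal complement of $\ker A$, for every $\sigma$,*

$$\|S(t)\|_{X^\sigma\to X^\sigma}\le C,\qquad \|S(t)\|_{X^4\to X^2}\le\frac C{1+\kappa t}.$$

*If $\kappa>0$, then also*

$$\int_0^\infty\|S(t)\|_{X^4\to X^{7/4}}\,dt\le\frac C\kappa .$$

*Proof.* The first bound follows from (2.5) and $E_\omega\le1$. For the others we may assume $\kappa>0$, and we use $\omega^2d\ge c\kappa$.

Lemma 3 gives $\|\omega^{-2}E_\omega\|_{\mathcal W}\le C/\kappa$. Then (2.5) gives $t\omega^{-2}|S_\omega(t)|\le C/\kappa$, which proves the second bound. Finally,

$$\omega^{-9/4}E_\omega(t)\le C(\omega^2+\omega^2dt)^{-9/8}\le C(1+\kappa t)^{-9/8}.$$

Insert this into (2.5), take the supremum over $\omega$, and integrate in $t$. ∎

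## 3. Global existence

### 3.1 Nonlinear estimates and local theory

By interpolation, $H_A^\sigma\subset H^\sigma(\Omega)$ for $0\le\sigma\le2$. Since $n\le3$, we have $H^{7/4}\subset L^\infty$ and $H^{3/4}\subset L^4$. We use the standard product estimate

$$\|vw\|_{H_A^2}\le C\big(\|v\|_{L^\infty}\|w\|_{H_A^2}+\|v\|_{H_A^2}\|w\|_{L^\infty}\big).\tag{3.1}$$

For $f=2uu_{tt}+2u_t^2$ it gives

$$\|f\|_{H_A^2}\le C\big(\|U\|_{7/4}\|U\|_4+\|U\|_2\|U\|_{15/4}+\|U\|_{11/4}\|U\|_3\big).$$

In each product the indices lie in $[7/4,4]$ and sum to $23/4$. Interpolation and the embeddings above therefore give

$$\|f\|_{H_A^2}\le C\|U\|_{7/4}\|U\|_4,\qquad \|f\|_{L^2}\le C\|U\|_{7/4}\|U\|_2 .\tag{3.2}$$

Equation (1.1) is equivalent to

$$U(t)=S(t)U_0+\int_0^tS(t-s)\,(0,0,f(s))\,ds.\tag{3.3}$$

Let $Y(t)$ denote the spectral multiplier with symbol $Y_\omega(t)$, and put $G(t)=Y''(t)$. Two integrations by parts in the first component of (3.3) give

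$$u(t)=G(t)u_0+Y'(t)m_0+Y(t)(m_1+Au_0)+\int_0^tG(t-s)\,u(s)^2\,ds.\tag{3.4}$$

**Lemma 5.** *For either sign of $\gamma$, each $U_0\in X^4$ has a unique maximal solution $U\in C([0,T^*);X^4)$. It depends continuously on $U_0$ on compact subintervals of $[0,T^*)$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|_{L^\infty}=\infty$.*

Without memory, a continuation criterion of this form is due to Nikolić and Winkler [17].

*Proof.* The map $U\mapsto(0,0,f)$ is a bounded quadratic map on $X^4$. The contraction principle applied to (3.3) gives existence, uniqueness, continuous dependence, and continuation as long as $\|U\|_4$ stays bounded.

Suppose that $T^*<\infty$ and $u$ is bounded. By (2.2) and (2.4), on bounded time intervals,

$$|Y_\omega^{(j)}|\lesssim(1+\omega)^{j-2},\qquad 0\le j\le4.$$

Then (3.4), (3.1) and Gronwall's inequality bound $u$ in $H_A^2$. Differentiating (3.4) once bounds $u_t$ in $H_A^1$. Differentiating it again bounds $u_{tt}$ in $L^2$. So $\|U\|_2$ is bounded. Now (3.2), (3.3) and Gronwall's inequality bound $\|U\|_4$, a contradiction. ∎

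### 3.2 Proof of Theorem 1

First consider the constant mode, when $A$ has one. By admissibility, the spatial mean $\overline U$ satisfies

$$\overline U{}'+\beta\overline U=\big(\overline{u^2},\ \overline{2uu_t},\ \overline f\big).$$

The right side is bounded by $C\|U\|_{7/4}\|U\|_2$. The propagator $e^{-\beta t}$ satisfies all the bounds of Proposition 4. Thus the mean obeys the same estimates as the other modes.

Let $\varepsilon=\|U_0\|_4$ and $\kappa>0$. For $T<T^*$ put

$$\mathcal E(T)=\sup_{[0,T]}\|U\|_4,\qquad \mathcal I(T)=\int_0^T\|U\|_{7/4}\,dt .$$

By (3.3), (3.2) and Proposition 4,

$$\mathcal E+\kappa\mathcal I\le C\varepsilon+C\mathcal E\mathcal I\le C\varepsilon+\frac C\kappa(\mathcal E+\kappa\mathcal I)^2 .$$

If $\varepsilon\le c\kappa$ with $c$ small, continuity in $T$ gives $\mathcal E+\kappa\mathcal I\le C\varepsilon$ for all $T<T^*$. Hence $T^*=\infty$. Since $\|u\|_{L^\infty}\le C\|U\|_{7/4}$, the integral bound follows too.

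To prove decay, split the integral in (3.3) at $t/2$. Use the $X^4\to X^2$ bound on the first half and the $X^2\to X^2$ bound on the second:

$$\|U(t)\|_2\le\frac{C(\varepsilon+\mathcal E\mathcal I)}{1+\kappa t}+C\int_{t/2}^t\|U\|_{7/4}\|U\|_2\,ds .$$

Thus $\mathcal N=\sup_{[0,T]}(1+\kappa t)\|U(t)\|_2$ satisfies $\mathcal N\le C\varepsilon+C(\varepsilon/\kappa)\mathcal N$. After decreasing $c$, we obtain $\mathcal N\le C\varepsilon$.

If $\kappa=0$, the first bound of Proposition 4 gives $\mathcal E\le C\varepsilon+CT\mathcal E^2$. Hence $T^*\ge c/\varepsilon$. ∎

## 4. The propagator for plane waves

In Sections 4 and 5 the geometry is (T) and $g$ is bounded.

Solutions whose data depend only on $x=x_1$ keep this property. We regard them as functions on a circle $\mathbb T=\mathbb R/\ell\mathbb Z$. For a tube, $\ell=2L$ and the functions are extended evenly. Put

$$\Gamma=-\gamma/2,\qquad B(t)=G(t)-e^{\Gamma t}\cos(t\sqrt A).$$

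On $\mathbb T$, the operator $\cos(t\sqrt A)$ is the average of the translations by $\pm t$, so it preserves positivity. The next lemma shows that the remainder $B(t)$, which contains all effects of the memory, is small on narrow pulses.

**Lemma 6.** *(i) For $0\le t\le1$,*

$$|B(t)f(x)|\le C\int_{x-t}^{x+t}|f(y)|\,dy.$$

*(ii) The estimate*

$$\|B(t)f\|_{L^\infty}\le\Lambda e^{\Gamma t}\min(1,\sqrt t)\,\|f\|_{L^2},\qquad 0\le t\le T,\tag{4.1}$$

*holds with $\Lambda=C$ if $\kappa T\le1$.*

*(iii) If $\gamma<0$ and $\lambda>0$, then (4.1) holds for every $T$ with $\Lambda=C_{\lambda,\gamma,\eta}\,e^{\lambda T}$.*

*Proof.* Since $g$ is bounded, $g'\in L^1$. From $Q''=\gamma R''+\eta(g'-g+g*R'')$ we obtain $|Q'(0)|+\|Q''\|_{L^1}\le C\kappa$.

Put $V=e^{-\Gamma t}Z$. Using $Q'*Z'=Q'(0)Z+Q''*Z$ in (2.3), we find

$$V''+\omega^2V=\mu*V,\qquad \mu=(\Gamma^2-Q'(0))\,\delta_0-e^{-\Gamma t}Q''(t)\,dt .$$

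On the time intervals in (i)–(iii) we have $e^{-\Gamma t}\le C$, so $\mu$ has total variation at most $C\kappa$ there. With $s_\omega(t)=\omega^{-1}\sin\omega t$,

$$V=s_\omega+s_\omega*\mu*V.\tag{4.2}$$

By (2.4) and $R'(0)=-1$, the symbol of $G$ is $G_\omega=Z'-Z+R''*Z$. Hence the symbol of $B$ is

$$B_\omega=e^{\Gamma t}\big(\cos(\omega\,\cdot)*\mu*V\big)+(\Gamma-1)Z+R''*Z .\tag{4.3}$$

(i) As a function of $\omega$, $s_\omega(t)$ is the Fourier transform of $\frac12\mathbf 1_{[-t,t]}$. Iterate (4.2). For $t\le1$, the $j$-th term is the transform of a function supported in $[-t,t]$ and bounded by $(Ct)^j/j!$. Thus $V(t)$ is the transform of a function bounded by $C$ and supported in $[-t,t]$. By (4.3), so is $B_\omega(t)$. This proves (i). By Cauchy–Schwarz it also proves (4.1) for $t\le1$.

(ii) For $\omega>0$, Gronwall's inequality in (4.2) gives $\omega|V(t)|\le e^{C\kappa t/\omega}$. By (4.3),

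$$|B_\omega(t)|\le C\omega^{-1}(1+\kappa t)\,e^{\Gamma t+C\kappa t/\omega}.\tag{4.4}$$

For the zero mode, $|B_0(t)|=|e^{-\beta t}-e^{\Gamma t}|\le e^{\Gamma t}$. The norm of $B(t)$ from $L^2$ to $L^\infty$ is at most $C(\sum_\omega|B_\omega(t)|^2)^{1/2}$, and $\sum_{\omega>0}\omega^{-2}<\infty$ on the circle. This proves (ii).

(iii) Estimate (4.4) handles all $\omega\ge2C\kappa/\lambda$. For each of the finitely many remaining $\omega>0$, it suffices to show that $D(\zeta)\neq0$ when $\operatorname{Re}\zeta>\Gamma$. Indeed, $\zeta^2/D-1/(\zeta+1)$ is then holomorphic in that half-plane and is $O(|\zeta|^{-2})$. Laplace inversion gives $G_\omega(t)=O(e^{(\Gamma+\lambda)t})$.

Let $\zeta=x+iy$ with $x>\Gamma>0$. If $y=0$, then $D>0$. By symmetry it remains to consider $y>0$. Applying (2.6) to the convex function $e^{-xt}g(t)$ gives $\operatorname{Re}\hat g(\zeta)\ge0\ge\operatorname{Im}\hat g(\zeta)$. Therefore

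$$\arg(\zeta+1)\le\arg P(\zeta)<\pi/2.$$

Since $1-\beta=2\Gamma$ and $\arctan$ is subadditive on $[0,\infty)$,

$$\arg(\zeta+\beta)-\arg(\zeta+1)\le\arctan\frac{2\Gamma}y<2\arctan\frac xy=\pi-2\arg\zeta .$$

It follows that

$$-\pi/2<2\arg\zeta+\arg(\zeta+\beta)-\arg P<\pi.$$

Thus $\zeta^2(\zeta+\beta)/P\ne-\omega^2$, that is, $D(\zeta)\ne0$. ∎

## 5. Blow-up

For the data $\mathcal D(u_0)$, formula (3.4) reduces to

$$u(t)=G(t)u_0+\int_0^tG(t-s)\,u(s)^2\,ds .\tag{5.1}$$

For $\varepsilon>0$ with $\varepsilon\ge-32\Gamma$, let $T_\varepsilon$ be the blow-up time of

$$y'=\Gamma y+y^2/8,\qquad y(0)=\varepsilon/2 .$$

Then $y'\ge y^2/16$, so $T_\varepsilon\le32/\varepsilon$. If $\Gamma>0$, then $T_\varepsilon=\Gamma^{-1}\log(1+16\Gamma/\varepsilon)$.

**Lemma 7 (narrow pulses).** *There is $c_*>0$ with the following property. Suppose that (4.1) holds on $[0,T]$ with $\Lambda\ge1$. Let $u_0\ge0$ be continuous, even, and supported in $I=[-h,h]$, where $h\le c_*\Lambda^{-5}$. Suppose that $\varepsilon=\max u_0$ satisfies $\varepsilon>0$ and $\varepsilon\ge-32\Gamma$. If (5.1) has a continuous solution on $[0,T]\times\mathbb T$ that is even in $x$, then $T<T_\varepsilon$.*

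*Proof.* Write $u=r_++r_-+w$, where

$$r_\pm(t,x)=\tfrac12e^{\Gamma t}u_0(x\mp t)+\tfrac12\int_0^te^{\Gamma(t-s)}u^2\big(s,x\mp(t-s)\big)\,ds,$$

$$w(t)=B(t)u_0+\int_0^tB(t-s)\,u(s)^2\,ds .$$

Then $r_\pm\ge0$, $r_-(t,x)=r_+(t,-x)$, and

$$(\partial_t\pm\partial_x)r_\pm=\Gamma r_\pm+\tfrac12u^2 .$$

Let $M(t)=\max_xr_\pm(t,x)$, so that $M(0)=\varepsilon/2$. For a small constant $c_1\le1/100$, to be chosen below, set

$$\theta=c_1/\Lambda,\qquad \delta=\theta^4,\qquad c_*=c_1^6 .$$

Then $h/\delta\le c_1\theta$ and $\sqrt h\le\theta^2$.

Let $t_1\le T$ be maximal such that $\|w\|_{L^\infty}\le\theta M$ on $[0,t_1]$. Since $w(0)=0$, we have $t_1>0$. We will show that $t_1=T$.

*Step 1: the peak grows.* On $[0,t_1]$ we have $|u|\le3M$ everywhere, and $u\ge M/2$ at a maximum point of $r_+$. Following the characteristic through that point gives

$$M'\ge\Gamma M+M^2/8,\tag{5.2}$$

in the sense of lower right Dini derivatives. Since $M(0)\ge-16\Gamma$, the function $M$ is increasing and $M'\ge M^2/16$. Integrating these two inequalities gives

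$$e^{\Gamma t}M(0)+\frac18\int_0^te^{\Gamma(t-s)}M(s)^2ds\le M(t)\qquad(t\le t_1),\tag{5.3}$$

$$M(t)\le16/\delta\qquad(t\le t_1-\delta).\tag{5.4}$$

*Step 2: the pulse stays narrow.* Let

$$W(t)=\sup\{r_+(t,x):x-t\notin I\},$$

where positions are taken modulo $\ell$. We claim that $W\le\theta M$ on $[0,t_1-\delta]$. The function $W$ is continuous and $W(0)=0$. It therefore suffices to assume the bound on $[0,t]$ and improve it at time $t$.

Fix $x$ with $x-t\notin I$. Along the characteristic $s\mapsto(s,x-t+s)$ we have $r_+\le\theta M(s)$. We also have $r_-\le\theta M(s)$, unless $s$ belongs to

$$F=\{s\in[0,t]:x-t+2s\in I\}.$$

Thus $|u|\le3\theta M$ along the characteristic for $s\notin F$.

The set $F$ meets each unit interval in measure at most $Ch$. Split $[0,t]$ into the intervals $J_j=[t-j-1,t-j]\cap[0,t]$. Since $M$ is increasing, for $j\ge1$,

$$\int_{F\cap J_j}e^{\Gamma(t-s)}M^2ds\le Ch\int_{J_{j-1}}e^{\Gamma(t-s)}M^2ds .$$

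The integral over $F\cap J_0$ is at most $ChM(t)^2$. By (5.3) and (5.4), the whole integral over $F$ is at most $C(h/\delta)M(t)$.

Since $u_0(x-t)=0$, the definition of $r_+$ and (5.3) now give

$$W(t)\le(36\theta^2+Ch/\delta)M(t)\le\tfrac12\theta M(t),$$

if $c_1$ is small. This proves the claim.

*Step 3: the remainder stays small.* For $s\le t_1-\delta$, Step 2 shows that $|u(s)|\le3\theta M(s)$ outside a set of measure at most $4h$. Hence

$$\|u(s)^2\|_{L^2}\le C(\theta^2+\sqrt h)M(s)^2 .$$

For $s\ge t_1-\delta$ we use $\|u(s)^2\|_{L^2}\le CM(s)^2$, together with the factor $\sqrt{t_1-s}\le\sqrt\delta$ in (4.1). Finally, $\|u_0\|_{L^2}\le C\sqrt h\,M(0)$.

Combining these bounds with (4.1) and (5.3), we obtain

$$\|w(t_1)\|_{L^\infty}\le C\Lambda(\theta^2+\sqrt h+\sqrt\delta)M(t_1)\le3Cc_1\theta M(t_1)\le\tfrac12\theta M(t_1),$$

if $c_1$ is small. By maximality, $t_1=T$. Thus (5.2) holds on $[0,T]$, and comparison with $y$ gives $T<T_\varepsilon$. ∎

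### Proof of Theorem 2

Fix a smooth even function $\chi\ge0$, supported in $[-1,1]$, with $\max\chi=1$. By uniqueness, even data give even solutions.

**(a)** Let $T=32/\varepsilon$. Then $\kappa T\le1$, so Lemma 6(ii) gives (4.1) with a fixed $\Lambda\ge1$. Take $h=c_*\Lambda^{-5}$ and $\varphi(x)=\chi(x/h)$. We have $\varepsilon\ge32\kappa\ge-32\Gamma$ and $T\ge T_\varepsilon$. By Lemma 7, the solution cannot exist on $[0,T]$. Hence $T^*\le32/\varepsilon$.

**(b)** We may assume that $\sigma$ is an integer. Here $\Gamma>0$, and constants may depend on $\gamma,\eta,\sigma$. Let $0<\varepsilon\le1$, $T=T_\varepsilon$ and $\lambda=\Gamma/(10\sigma)$. Since $e^{\Gamma T}=1+16\Gamma/\varepsilon$, Lemma 6(iii) gives (4.1) with

$$\Lambda=C\varepsilon^{-1/(10\sigma)}.$$

Take $h=c_*\Lambda^{-5}$ and $u_0=\varepsilon\chi(x/h)$. By Lemma 7, the data $\mathcal D(u_0)$ blow up by time $T_\varepsilon$. On the other hand,

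$$\|u_0\|_{C^\sigma}\le C\varepsilon h^{-\sigma}\le C\varepsilon^{1/2}.$$

Thus $\|\mathcal D(u_0)\|_\sigma\to0$ as $\varepsilon\to0$.

**(c)** Let $u$ be one of these solutions, with blow-up time $T^*$. Fix a small $\delta<\min(1/2,T^*)$ and put $t_0=T^*-\delta$. Let $\tilde u$ be a solution with nearby data in $X^4$, which may depend on all the space variables.

Let $v(t,x_1)$ and $p(t,x_1)$ be the averages of $\tilde u$ and $\tilde u^2$ over the cross-section. By Jensen's inequality, $p\ge v^2$. For $t_0\le t\le T^*+\delta$, as long as $\tilde u$ exists, define

$$q_\pm(t,x)=\frac12\int_{t_0}^te^{\Gamma(t-s)}p\big(s,x\mp(t-s)\big)ds\ge0,\qquad N(t)=\max_{x,\pm}q_\pm(t,x).$$

Averaging commutes with $A$, so (3.4) gives

$$v=q_++q_-+\int_{t_0}^tB(t-s)p(s)\,ds+v_0 .$$

The term $v_0$ collects the contributions of the data and of the times $s\le t_0$. By continuous dependence on $[0,t_0]$, we have $|v_0|\le K_0$, uniformly for data in a neighbourhood of those of $u$.

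We estimate the integral by Lemma 6(i), covering the backward light triangle by characteristics:

$$\Big|\int_{t_0}^tB(t-s)p(s)\,ds\Big|(x)\le C\int_{t_0}^t\!\int_{|y-x|\le t-s}p(s,y)\,dy\,ds\le C\int_x^{x+4\delta}q_+(t,x')\,dx'\le C\delta N(t).$$

The last constant does not depend on $\delta$. Choose $\delta$ so that $C\delta\le1/4$. Then

$$|v-q_+-q_-|\le K_0+N/4.\tag{5.5}$$

Let $N_0=\max(4K_0,16|\Gamma|,16/\delta)$. If $N>N_0$, then $v\ge N/2$ at a point where $N$ is attained. As in (5.2),

$$N'\ge\Gamma N+N^2/8\ge N^2/16 .$$

So once $N$ exceeds $N_0$, the solution blows up within a further time $\delta$.

For $\tilde u=u$, the function $v=u$ is unbounded by Lemma 5. By (5.5), $N(t_2)>N_0$ for some $t_2\in(t_0,T^*)$. By continuous dependence on $[0,t_2]$, the same inequality holds for all sufficiently close data. Their solutions blow up by time $T^*+\delta$. ∎

### Proof of the Main Theorem

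For $\gamma<0$, apply Theorem 2(b). For $\gamma\ge0$, Theorem 1 gives the lower bound. For the upper bound, note that $\|\mathcal D(\varepsilon\varphi)\|_4\le C(\varepsilon+\varepsilon^3)$. Apply Theorem 2(a) with $\varepsilon=32\kappa$ if $\kappa>0$, and let $\varepsilon\downarrow0$ if $\kappa=0$. ∎

## 6. Optimality of the decay rate

**Proposition 8.** *In geometry (S) or (T), let $\gamma=0$, $\eta>0$ and $g'(0+)>-\infty$. Suppose that $\|U(t)\|_2\le\psi(t)\|U_0\|_4$ for all sufficiently small admissible data. Then $\psi(t)\ge c/(1+t)$.*

*Proof.* The measure $dg'$ is now finite. By (2.6) and (2.8), $a(\xi)\le C/(1+\xi^2)$. We also have $|Z|\le1/\omega$ and

$$|\mathcal F(Z'\mathbf 1_{[0,t]})|\le|\xi|\,|\mathcal F(Z\mathbf 1_{[0,t]})|+|Z(t)|.$$

Thus (2.9) gives $E_\omega(t)^2\ge1-C(1+t)\omega^{-2}$.

Since $R'=-\mathcal LR$, (2.4) gives

$$\omega(Y'-Z)=-\omega\mathcal LY=O(\omega^{-1}),\qquad Y''-Z'=-\mathcal LY'=O(\omega^{-1}).$$

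Hence $\omega^2Y'(t)^2+Y''(t)^2\ge1/4$ whenever $\omega^2\ge C(1+t)$. By Weyl's law there is such an eigenvalue with $\omega^2\asymp1+t$.

Let $\varphi_\omega$ be a corresponding normalized eigenfunction. The data $U_0=(0,0,\varepsilon\varphi_\omega)$ are admissible, and

$$\|U_0\|_4\asymp\varepsilon(1+t),\qquad \|S(t)U_0\|_2\ge\varepsilon/2.$$

For fixed $t$, (3.3) gives $U(t)=S(t)U_0+O(\varepsilon^2)$ in $X^4$. Let $\varepsilon\to0$. ∎
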